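\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\CM}{\mathcal M}
\newcommand{\CR}{\mathcal R}
\newcommand{\bN}{\mathbf N}
\newcommand{\bS}{\mathbf S}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\st}{st}

\title[Extensions and Lie quotients]{On extensions and Lie quotients of groups definable in arbitrary o-minimal structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the exact range of two theorems of Hrushovski, Peterzil and Pillay, for arbitrary groups in arbitrary o-minimal structures. (i) A definable central extension $A\to H\to G$ is interpretable in the pair of pure groups $G$, $A$ if and only if, for each $n$, only finitely many elements of $A$ are products of $n$ commutators. We also determine when this is a bi-interpretation, and settle both questions for non-central extensions. In particular, isogenous infinite definable groups are bi-interpretable. (ii) A definable group $G$ is elementarily equivalent to $G/G^{00}$ if and only if the pure group $G$ defines no nontrivial torsion-free subgroup. The quotient map then has an elementary section, and the abstract group $G/G^{00}$ is a complete invariant of the theory of $G$.
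\end{abstract}

\maketitle

\section{Introduction and preliminaries}

Our aim is to replace the hypotheses of two theorems of Hrushovski, Peterzil and Pillay \cite{HPP} by necessary and sufficient conditions. The first theorem concerns a central extension $A\to H\to G$ definable in an o-minimal structure. By \cite[Theorem 2.1]{HPP}, it is bi-interpretable with the pair of groups $\la G,A\ra$ under three conditions: the definably connected components of sets definable in the group $G$ are again definable in it (property $\rho$); for each $n$, only finitely many elements of $A$ are products of $n$ commutators (property $Z$); and $G$ is perfect, of finite commutator width. These are verified for semisimple $G$ over a real closed field in \cite[Theorem 6.1]{HPP}. For finite $A$ and connected $H$ the third condition is dropped, but $\rho$ is kept \cite[Theorem 8.3]{HPP}. Property $\rho$ already fails for the circle group, which is strongly minimal and so defines no arc.

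The second theorem states that a definably compact, definably connected group $G$, in an o-minimal expansion of an ordered group, is elementarily equivalent to the compact Lie group $G/G^{00}$ \cite[Theorem 7.1]{HPP}. Without connectedness, the conclusion obtained there is that $G$ is elementarily equivalent to some semialgebraic group over some real closed field \cite[Theorem 9.4]{HPP}.

Here the o-minimal structure is arbitrary, and so are the definable groups. Theorem \ref{main1} decides, for every definable extension, whether it is interpretable in its kernel and quotient, and whether it is bi-interpretable with them. In the central case, in a saturated model, it reads as follows (Corollary \ref{central}): \emph{the extension is interpretable in the pure groups $\la G,A\ra$ exactly when it has property $Z$, and bi-interpretable with them exactly when, in addition, $A$ or $G/[G,G]$ is finite.} So $\rho$ is never needed and $Z$ is always needed. It follows that isogenous infinite definable groups are bi-interpretable (Corollary \ref{isogeny}). Corollary \ref{cover} is the corresponding statement for universal covers of definable Lie groups.

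Theorem \ref{main2} says that \emph{a definable group $G$ is elementarily equivalent to $G/G^{00}$ exactly when no nontrivial torsion-free subgroup is definable in $\la G,\cdot\ra$, and in that case $G\to G/G^{00}$ has an elementary section.} This covers all definably compact groups, connected or not, and some others. Two such groups are elementarily equivalent exactly when their Lie quotients are abstractly isomorphic (Corollary \ref{invariant}).

The use of commutator words as coordinates, and the Lie algebra argument for property $Z$, are taken from \cite{HPP}. Berarducci, Peterzil and Pillay \cite{BPP} treat finite covers of abelian groups by a power map, and Lemma \ref{split} extends that device. Conversano and Pillay \cite{CP1} reduce to central extensions of semisimple groups by factoring out the largest normal definable torsion-free subgroup. That subgroup need not be definable in the pure group, and we use a smaller one which is. We do not address the question, studied in \cite{BPP} and \cite{BP}, whether abstract finite central extensions are definable in the ambient structure. Nor do we describe the groups elementarily equivalent to non-compact Lie groups.

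The main technical theorem is in section 2. Sections 3 and 4 supply what is needed to reduce to its hypotheses, sections 5 and 6 contain the main results, and the appendix collects some lemmas on modules.

\vspace{4mm}
\noindent
Throughout, $\CM$ is an o-minimal structure. \emph{Definable} means definable with parameters in $\CM^{eq}$; by \cite{EPR}, every definable group is definably isomorphic to one in the home sort. \emph{Connected} means definably connected, and \emph{saturated} means sufficiently saturated. A subset of $K^n$ is \emph{group-definable} in a group $K$ if it is definable with parameters in $\la K,\cdot\ra$.

We write $\Rad(K)$ for the largest connected, solvable, normal definable subgroup of $K$. We call $K$ \emph{semisimple} if $\Rad(K)=1$, and \emph{reductive} if $K$ is connected and $\Rad(K)$ is central.

Let $w_n=[x_1,y_1]\cdots[x_n,y_n]$. Its set of values in $K$ is $[K,K]_n$, and $K(n)=\{\bar g\in K^{2n}:w_n(\bar g)=1\}$. Given a central extension $\tilde K\to K$, evaluating $w_n$ on arbitrary lifts defines a map $k_n:K^{2n}\to\tilde K$. The set $k_n(K(n))$ is the intersection of $[\tilde K,\tilde K]_n$ with the kernel. If $\bar g^*$ is the tuple $\bar g$ read backwards, then $k_n(\bar g^*)=k_n(\bar g)^{-1}$.

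We shall use the following results.

\begin{fact}\label{facts} Let $K$ be a definable group.
\begin{enumerate}
\item $K$ has the descending chain condition on definable subgroups \cite{Pi1}. If $K$ is connected and abelian, it is divisible and has finitely many elements of each finite order \cite{St}.
\item If $K$ is connected and $n\geq1$, every element is a product of a bounded number of $n$-th powers \cite[Lemma 8.1]{HPP}. Hence $K^0$ is always group-definable.
\item Let $K$ be connected and solvable. Then $[K,K]$ is connected and equals some $[K,K]_n$ \cite{BJO}. There is a largest normal definable torsion-free subgroup, and the quotient by it is definably compact and abelian (\cite{Ed}, \cite[Proposition 2.2]{CP1}; see also \cite[Section 3]{Co}).
\item Let $K$ be connected and semisimple. Then $Z(K)$ is finite and $K=[K,K]_r$ for some $r$. The group $K/Z(K)$ is a direct product of definably simple groups, each definably isomorphic to a linear semialgebraic group, defined without parameters, over a definable real closed field. The components of a group-definable subset of $K^n$ are group-definable. (See \cite{PPS1} and \cite[Fact 1.1, Claim 3.1, Theorem 4.4]{HPP}.)
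\item For a definable central extension of $K$, the map $k_n$ is continuous. So if $k_n(K(n))$ is finite, then $k_n$ is constant on each component of $K(n)$ \cite[Facts 2.3 and 2.4]{HPP}.
\item Let $\CM$ be saturated. Then $K$ has a smallest type-definable subgroup $K^{00}$ of bounded index, and $K/K^{00}$ is a compact Lie group. If $K$ is abelian, $K^{00}$ is divisible \cite{BOPP}. If $K$ is abelian, connected and definably compact of dimension $d$, then $K/K^{00}$ is a $d$-torus and $x^n=1$ has exactly $n^d$ solutions in $K$ \cite{EMPRT}.
\item A connected, definably compact $K$ is reductive \cite[Corollary 5.4]{PS}. If it is also definably simple then, by (4) and transfer from $\R$, it has the form $\bS(R)=\Aut(\mathfrak s\otimes R)^0$, where $\mathfrak s$ is a rational form of a compact simple Lie algebra. The real closed field $R$ is unique up to definable isomorphism \cite{PPS2,OPP}. If $\CM$ is saturated, $K^{00}$ is the kernel of the standard part map $\bS(R)\to\bS(\R)$ \cite{Pi2}.
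\end{enumerate}
\end{fact}

If $K$ is reductive then $K/Z(K)$ is centreless. Indeed, if $x$ is central modulo $Z(K)$, then $y\mapsto[x,y]$ induces a homomorphism from the perfect group $K/Z(K)$ to $Z(K)$, which must be trivial.

Finally, let $F$ be a finite group. For an irreducible rational representation $\chi$ of $F$, let $e_\chi\in\Q F$ be its central idempotent, and put $\theta_\chi=|F|e_\chi\in\Z F$. We say that $\chi$ \emph{occurs} in a divisible $F$-module $B$ if $\theta_\chi B\neq0$. Since $\sum\theta_\chi=|F|$, we have $B=\sum\theta_\chi B$.

\section{The main interpretability theorem}

A \emph{definable extension} is an exact sequence
$$E:\quad 1\to N\to H\xrightarrow{\pi}G\to1$$
of definable groups and maps. We treat $N$ as a subgroup of $H$, and $E$ as a structure with three group sorts and two maps. Let $\bN$ be the group $N$ together with the automorphisms induced by conjugation in $H$. If $N$ is central, $\bN$ is the pure group. In the two-sorted structure $\la G,\bN\ra$ the sort $G$ carries only its group law, and no relation links the sorts.

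We say that $E$ is \emph{interpretable in} $\la G,\bN\ra$ if there are a set $Y$ definable in that structure and a surjection $q:Y\to H$, such that equality, multiplication, $\pi$ and the inclusion of $N$ all pull back under $q$ to relations definable there. We say that $E$ is \emph{bi-interpretable with} $\la G,\bN\ra$ if, moreover, $q$ can be taken definable in $E$. Parameters are allowed throughout. Thus, as in \cite{HPP} and \cite{BPP}, interpretations are the identity on the kernel and on the quotient.

\begin{theorem}\label{technical}
Let $E$ be a definable extension and $C$ a definable normal subgroup of $H$ such that:
\begin{enumerate}
\item $C$ is reductive, $C$ centralizes $N$, and $\pi(C)=G^0$;
\item $Z(C)\cap[C,C]_n$ is finite for every $n$.
\end{enumerate}
Then $E$ is interpretable in $\la G,\bN\ra$.

Put $F=H/CN=G/G^0$, $A=C\cap N$ and $B=Z(G^0)^0$. If $C$ is definable in $E$, and no $\chi$ occurs in both of the $F$-modules $A^0$ and $B$, then $E$ is bi-interpretable with $\la G,\bN\ra$.
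\end{theorem}

\begin{proof}
We have $A\leq Z(C)$ and $G^0=C/A$. Since $S=C/Z(C)$ is centreless, $Z(G^0)=\pi(Z(C))$ and $S=G^0/Z(G^0)$. By Fact \ref{facts}(2), the groups $G^0$, $B$, $S$ and $F$ are all interpretable in the pure group $G$.

Let $\tilde B=C\cap\pi^{-1}(B)\leq Z(C)$. Conjugation makes $A\to\tilde B\to B$ a short exact sequence of $F$-modules. Lemma \ref{split} gives $m\geq1$ and an $F$-homomorphism $s:B\to\tilde B$ with $\pi s(b)=b^m$. The map $s$ need not be definable, but under the last hypothesis of the theorem the same lemma makes it definable in $E$. As $B$ is divisible, $\tilde B=A\,s(B)$. As $C/\tilde B$ is connected and semisimple, $C=\tilde B\,[C,C]_r$ for some $r$.

Using $k_n:(G^0)^{2n}\to C$, define
$$j_n:N\times B\times(G^0)^{2n}\to CN,\qquad j_n(x,b,\bar g)=x\,s(b)\,k_n(\bar g).$$
Then $j_r$ is onto. Because $N$ commutes with $C$ and $s(B)$ is central in $C$, we have the following rules, where ${}^hx=hxh^{-1}$ for $h\in H$:
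\begin{equation}\label{rules}
\begin{aligned}
j_n(x,b,\bar g)\,j_{n'}(x',b',\bar g')&=j_{n+n'}(xx',bb',(\bar g,\bar g')),\\
j_n(x,b,\bar g)^{-1}&=j_n(x^{-1},b^{-1},\bar g^*),\\
{}^h j_n(x,b,\bar g)&=j_n({}^hx,{}^{\pi h}b,{}^{\pi h}\bar g).
\end{aligned}
\end{equation}

\begin{claim}
The set $X_n=j_n^{-1}(1)$ is definable in $\la G,\bN\ra$.
\end{claim}

\begin{proof}
If $j_n(x,b,\bar g)=1$ then $x\in A$, so $k_n(\bar g)$ belongs to the finite set $Z(C)\cap[C,C]_n$. Fix $c$ in this set. The map $k_n$ factors through $S^{2n}$, where its fibre over $c$ is a union of components of $S(n)$ by Fact \ref{facts}(5). Applying Fact \ref{facts}(4) to $S$, we see that $k_n^{-1}(c)$ is group-definable in $G$.

The equation $x\,s(b)=c^{-1}$ has finitely many solutions, since it implies $b^m=\pi(c)^{-1}$ and since $b$ determines $x$. So $X_n$ is a finite union of sets $\{(x,b)\}\times k_n^{-1}(c)$.
\end{proof}

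\noindent{\bf The interpretation.} Choose representatives $h_t\in H$ for $t\in F$, with $h_1=1$, and tuples $u_{t,t'}$ with $h_th_{t'}=j_r(u_{t,t'})h_{tt'}$. Put
$$Y=N\times B\times(G^0)^{2r}\times F,\qquad q(u,t)=j_r(u)h_t.$$
The map $q$ is onto $H$. We have $q(u,t)=q(u',t')$ if and only if $t=t'$ and $j_r(u)j_r(u')^{-1}=1$. Likewise $q(u,t)q(u',t')=q(u'',t'')$ if and only if $tt'=t''$ and
$$j_r(u)\cdot{}^{h_t}j_r(u')\cdot j_r(u_{t,t'})\cdot j_r(u'')^{-1}=1.$$
By (\ref{rules}), these conditions say that certain tuples, obtained definably in $\la G,\bN\ra$, lie in $X_{2r}$ and in $X_{4r}$. Finally $\pi q(x,b,\bar g,t)=b^mw_r(\bar g)\pi(h_t)$, and $x=q(x,1,\bar1,1)$ for $x\in N$. So $q$ is an interpretation. It is definable in $E$ when $C$ and $s$ are.
\end{proof}

\section{The radical in the pure group}

The first lemma is the familiar construction of definable envelopes from stable group theory.

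\begin{lemma}\label{envelope}
Every solvable subgroup $P$ of a definable group $K$ lies in a group-definable solvable subgroup $P^*$ which is normalized by $N_K(P)$.
\end{lemma}

\begin{proof}
We use induction on the derived length of $P$, the case $P=1$ being trivial. Let $A$ be the last nontrivial term of its derived series. By the chain condition $C_K(A)$ is the centralizer of a finite set. So $A^*=Z(C_K(A))$ is group-definable. It is abelian, contains $A$, and is normalized by $N_K(P)$. Apply the induction hypothesis to the image of $P$ in $N_K(A^*)/A^*$, and take the preimage.
\end{proof}

\begin{lemma}\label{W}
Let $K$ be a connected definable group and $W(K)=[K,\Rad(K)]$. Then $W(K)$ is group-definable, torsion-free, and contained in some $[K,K]_n$. The group $K/W(K)$ is reductive.
\end{lemma}

\begin{proof}
Let $P=\Rad(K)$. The group $P^*$ is normal and solvable, so $P=(P^*)^0$ is group-definable. For $g\in K$, the map $x\mapsto[g,x]$ induces an endomorphism of $P/[P,P]$, whose image is connected. By dimension, the product of all these images is the product of finitely many, say those for $g_1,\dots,g_l$. Hence
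$$W(K)=\{[g_1,x_1]\cdots[g_l,x_l]\,y:\ x_i\in P,\ y\in[P,P]\}.$$
By Fact \ref{facts}(3) this is group-definable and lies in some $[K,K]_n$. The radical of $K/W(K)$ is $P/W(K)$, which is central.

Let $U$ be the largest normal definable torsion-free subgroup of $P$. It is normal in $K$, so $K$ acts on the definably compact abelian group $P/U$. Being connected, $K$ fixes each of the finite $n$-torsion subgroups pointwise. A definable subgroup of $P/U$ which contains all the torsion has full dimension, by the count in Fact \ref{facts}(6). So the action is trivial and $W(K)\leq U$.
\end{proof}

\section{Commutators in reductive groups}

We now check that hypothesis (2) of Theorem \ref{technical} is automatic. Over a real closed field this is \cite[Corollary 5.3]{HPP}. We move that argument to the commutator subgroup, where a field is always available.

\begin{lemma}\label{Z}
If $K$ is reductive then $Z(K)\cap[K,K]_n$ is finite for every $n$.
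\end{lemma}

\begin{proof}
We may take $\CM$ saturated. Write $S=K/Z(K)$ as a product of definably simple groups $S_i$. The set in question is $k_n(S(n))$. The preimages of different factors commute: if $x$ lies over $S_i$ and $j\neq i$, then $y\mapsto[x,y]$ induces a homomorphism from the perfect group $S_j$ to $Z(K)$. So $k_n(S(n))$ is the product of the sets $k_n(S_i(n))$, and it suffices to treat one factor, which we again call $S$. It is semialgebraic over a definable real closed field $R$. The structure $\CR$ induced on $R$ by $\CM$ is o-minimal.

Consider the subgroup $D=\bigcup_m k_m(S^{2m})$ of $K$. Each $k_m(S^{2m})$ is the quotient of $S^{2m}$ by an $\CR$-definable equivalence relation, and has dimension at most $d=\dim K$. By elimination of imaginaries and cell decomposition, we may regard $D$ as a countable union of $\CR$-definable subsets of $R^{d+1}$, with group operations definable on each piece. Such a locally definable group has a $C^k$-manifold structure over $R$, for any given $k$, in which the group operations are $C^k$ (see \cite[Section 2]{CP2}). Let $\mathfrak d$ be its tangent space at the identity.

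The adjoint action of $D$ on $\mathfrak d$ is trivial on the centre, so it gives a definable linear representation of $S$. The Lie algebra of $S$ is semisimple and has the same invariant subspaces as $S$ \cite[Section 2]{PPS1}. By Weyl's theorem there is thus a projection $\lambda$ of $\mathfrak d$ onto the space of fixed vectors such that $\lambda\circ\Ad_g=\lambda$ for all $g\in D$.

For a definable $C^1$ curve $\gamma$ in $D$, let $\ell\gamma=\gamma'\gamma^{-1}$ be its logarithmic derivative, with values in $\mathfrak d$. Since $\ell(\gamma_1\gamma_2)=\ell\gamma_1+\Ad_{\gamma_1}\ell\gamma_2$, the map $\gamma\mapsto\lambda\ell\gamma$ is additive. It therefore vanishes on products of commutators of curves.

Suppose that $k_n(S(n))$ is infinite. The set $k_r(S^{2r})$ maps onto $S$ for some $r$. So definable choice gives, on a small interval, an injective curve $\gamma$ in $Z(K)$ which is a product of $n$ commutators of definable $C^1$ curves in $D$. As $\gamma$ is central, $\ell\gamma$ is fixed by $\Ad$. Hence $\ell\gamma=\lambda\ell\gamma=0$ and $\gamma$ is constant, a contradiction.
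\end{proof}

\section{The main results on extensions}

\subsection{Interpretability results}

We say that $E$ has \emph{property $Z$} if $C_H(N)N$ has finite index in $H$, and $N\cap[C_H(N),C_H(N)]_n$ is finite for every $n$. For central extensions this is the property so named in \cite{HPP}.

\begin{theorem}\label{main1}
Let $E:1\to N\to H\to G\to1$ be any definable extension in an o-minimal structure $\CM$.
\begin{enumerate}
\item The following are equivalent:
\begin{enumerate}
\item $E$ is interpretable in $\la G,\bN\ra$;
\item $E$ is interpretable in $\la\mathbf G',\bN'\ra$ for some expansions $\mathbf G'$ of $G$ and $\bN'$ of $N$;
\item $E$ has property $Z$.
\end{enumerate}
\item Let $\CM$ be saturated. Then $E$ is bi-interpretable with $\la G,\bN\ra$ if and only if it has property $Z$ and every $G$-equivariant abstract homomorphism $G^0\to Z(N)$ is trivial.
\end{enumerate}
\end{theorem}

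Saturation is no loss in (2), because the existence of parameters for which given formulas define a bi-interpretation is a first-order statement.

\begin{proof}
(1) Clearly (a) implies (b).

(b)$\Rightarrow$(c). Since nothing links the two sorts, every definable subset of $G^k\times N^l$ is a finite union of products $U\times U'$ of sets definable in the separate sorts. Let $q:Y\to H$ be the interpretation, with $Y\subseteq G^k\times N^l$. Apply this remark to $Y$ and to the relations $\pi q(u,v)=g$ and ${}^{q(u,v)}x=y$. We find that $Y$ is a finite union of products $U\times U'$, on each of which $\pi q(u,v)$ depends only on $u$, while the automorphism of $N$ induced by $q(u,v)$ depends only on $v$.

Fix one $v$ in each $U'$. The resulting elements $q(u,v)$ meet every coset of $N$, and induce only finitely many automorphisms of $N$. So $C_H(N)N$ has finite index. Next, $C_H(N)$ is a central extension of $G_1=\pi(C_H(N))$. The map $k_n:G_1(n)\to N$ is definable in $\la\mathbf G',\bN'\ra$. Its graph is a finite union of products, so its image is finite.

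(c)$\Rightarrow$(a). Let $C=C_H(N)^0$. It is normal in $H$ and definable in $E$, and $\pi(C)=G^0$. The kernel of $C\to G^0$ is central, so $\pi(\Rad(C))=\Rad(G^0)$ and hence $\pi(W(C))=W(G^0)$. By Lemma \ref{W} and property $Z$, the group $W(C)\cap N$ is both torsion-free and finite. So it is trivial, and we obtain an extension
$$\bar E:\quad 1\to N\to\bar H=H/W(C)\to\bar G=G/W(G^0)\to1,$$
with the same $\bN$. By the two properties of $W(C)$ just shown, the natural map $H\to G\times_{\bar G}\bar H$ is an isomorphism.

By Lemmas \ref{W} and \ref{Z}, Theorem \ref{technical} applies to $\bar E$ and $C/W(C)$. So $\bar E$ is interpretable in $\la\bar G,\bN\ra$. As $W(G^0)$ is group-definable in $G$, the fibre product is interpretable in $\la G,\bN\ra$. As $W(C)$ is definable in $E$, a bi-interpretation for $\bar E$ yields one for $E$ in the same way.

\smallskip
(2) By (1) we may assume property $Z$. Keep the notation above, and put $F=G/G^0$ and $B=Z(\bar G^0)^0$. The module $A^0$ of Theorem \ref{technical} is $Z(N)^0$.

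Since $\bar G^0/B$ is perfect, $B$ maps onto $\bar G^0/[\bar G^0,\bar G^0]=G^0/[G^0,G^0]$. The kernel is countable by Lemma \ref{Z}. Let $V$ be the quotient of $G^0/[G^0,G^0]$ by its torsion. This is a $\Q F$-module, and $B\to V$ is again onto with countable kernel. If $\chi$ occurs in $B$, then $\theta_\chi B$ is an infinite definable set, hence uncountable, so $\chi$ has infinite multiplicity in $V$.

\smallskip
\noindent{\bf Case I.} No $\chi$ occurs in both $B$ and $Z(N)^0$.

Then $E$ is bi-interpretable with $\la G,\bN\ra$ by Theorem \ref{technical}. An equivariant homomorphism $G^0\to Z(N)$ induces an $F$-homomorphism $B\to Z(N)^0$ with the same image. It kills each $\theta_\chi B$, so it is trivial.

\smallskip
\noindent{\bf Case II.} Some $\chi$ occurs in both.

As $\theta_\chi Z(N)^0$ is uncountable, Lemma \ref{average}(i) shows that $Z(N)$ contains a copy of the representation $\chi$. So there are nontrivial $F$-homomorphisms $\lambda:V\to Z(N)$ vanishing on any prescribed finite subset of $V$. In particular there is a nontrivial equivariant homomorphism $G^0\to Z(N)$.

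By Lemma \ref{average}(ii), the quotient of $G$ by the kernel of $G^0\to V$ is a semidirect product $V\rtimes F$. Write the image of $g\in G$ as $v(g)f$, with $v(g)\in V$ and $f\in F$. Then $\lambda\circ v:G\to Z(N)$ is a crossed homomorphism. Hence
$$\alpha(h)=\lambda(v(\pi h))\,h$$
defines a nontrivial automorphism of $E$ which is the identity on $N$ and on $G$. By the choice of $\lambda$, it can be made to fix any given finite subset of $H$. If a surjection $q:Y\to H$ as in section 2 were definable in $E$, then an $\alpha$ fixing its parameters would be the identity. So there is no bi-interpretation.
\end{proof}

\begin{cor}\label{central}
A definable central extension $A\to H\to G$ is interpretable in the pure groups $\la G,A\ra$ if and only if each $A\cap[H,H]_n$ is finite. For saturated $\CM$, it is bi-interpretable with them if and only if, in addition, $A$ or $G/[G,G]$ is finite.
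\end{cor}

\begin{proof}
We must decide between the two cases above. Only the trivial representation can occur in $A^0$, and it does so exactly when $A$ is infinite. If it occurs in $B$, then the quotient $V\rtimes F$ of $G$ has infinite abelianization. If it does not, then $\sum_{f\in F}f$ kills $B$. The image of $B$ in $G/[G,G]$, which is the image of $G^0$, is then divisible and killed by $|F|$. So it is trivial and $G/[G,G]$ is finite.
\end{proof}

With Lemma \ref{Z}, this contains \cite[Theorem 6.1(1)]{HPP}. Both conditions of Theorem \ref{main1}(2) also hold whenever $N$ is finite, and a finite $\bN$ can be coded in any nontrivial group. So we obtain:

\begin{cor}\label{isogeny}
Let $H\to G$ be a definable surjective homomorphism with finite kernel, where $G\neq1$. Then the pure groups $H$ and $G$ are bi-interpretable over parameters.
\end{cor}

Over a field, the criterion can be read from the Lie algebras.

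\begin{cor}
Let $\CM$ expand a real closed field, and let $A\to H\to G$ be a definable central extension with $H$ connected. It is interpretable in $\la G,A\ra$ if and only if the Lie algebra of $A$ has a complementary ideal in that of $H$.
\end{cor}

\begin{proof}
Such an ideal gives property $Z$, by \cite[Corollary 5.2]{HPP}. Conversely, under property $Z$ the group $A$ embeds in the centre of $H/W(H)$. The Lie algebra of this reductive group is the direct sum of its centre and a semisimple ideal \cite[Corollary 5.3]{HPP}. Choose a complementary ideal there and take its preimage.
\end{proof}

\subsection{The real case}

\begin{cor}\label{cover}
Let $G$ be a connected group definable in an o-minimal expansion $\CM$ of the real field. Its universal cover $\Gamma\to\tilde G\to G$ is bi-interpretable with the pure groups $\la G,\Gamma\ra$ if and only if $\Gamma$ is finite or $G$ is perfect.
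\end{cor}

\begin{proof}
By \cite[Theorem 8.5]{HPP}, the push-out of $\tilde G$ along any homomorphism $\Gamma\to A$ is interpretable in $\la\CM,A\ra$. If $\Gamma$ is finite, $\tilde G$ is thus definable and Theorem \ref{main1} applies.

In general, embed the finitely generated abelian group $\Gamma$ in a torus $A$. The push-out is definable, and has property $Z$ by the argument for (b)$\Rightarrow$(c). So it is interpretable in $\la G,A\ra$. Hence $k_n:G(n)\to\Gamma$ has finitely many fibres, all group-definable in $G$.

Let $B$ and $V$ be as in the proof of Theorem \ref{main1}(2). If $G$ is perfect then $B$ is countable, hence trivial, and $G=[G,G]_r$ for some $r$ by Lemma \ref{W} and Fact \ref{facts}(4). Then $(\gamma,\bar g)\mapsto\gamma\,k_r(\bar g)$ is a bi-interpretation, as in section 2. Suppose instead that $G$ is not perfect and $\Gamma$ is infinite. In a saturated elementary extension of the whole structure, $V$ has infinite dimension and $\Gamma$ contains a copy of $\Q$. The automorphisms of Case II then rule out a bi-interpretation.
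\end{proof}

\subsection{A structural result}

For the next section we need \cite[Corollary 6.5]{HPP} in an arbitrary o-minimal structure.

\begin{lemma}\label{structure}
Let $K$ be reductive, with $S=K/Z(K)$ definably compact. Then $D=[K,K]$ is definable, connected and semisimple, $K=D\,Z(K)^0$, and $D\cap Z(K)=Z(D)$ is finite.
\end{lemma}

\begin{proof}
Write $S=\prod\bS_i(R_i)$ as in Fact \ref{facts}(7). Semialgebraic cells remain connected in o-minimal expansions, so the components of $S(n)$ are the products of the semialgebraic components for the separate factors. For a compact connected semisimple Lie group $L$ and $n\geq2$, the space $L(n)$ has exactly $|\pi_1(L)|$ components (see \cite{HL}). By transfer, the number of components of $S(n)$ is bounded independently of $n$.

By Lemma \ref{Z} and Fact \ref{facts}(5), the increasing sets $k_n(S(n))$ therefore have bounded size. So their union $D\cap Z(K)$ is finite. Since some $k_r(S^{2r})$ maps onto $S$, we get $D=k_n(S^{2n})$ for large $n$. Thus $D$ is a connected definable finite central extension of the centreless group $S$. Finally $D\,Z(K)^0$ has finite index in $K$, and so equals $K$.
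\end{proof}

\section{Elementary equivalence with the Lie quotient}

In this section $\CM$ is saturated.

\begin{theorem}\label{main2}
For any definable group $G$ the following are equivalent:
\begin{enumerate}
\item[(a)] $\la G,\cdot\ra\equiv\la G/G^{00},\cdot\ra$;
\item[(b)] $G$ is elementarily equivalent to a compact Lie group;
\item[(c)] $G$ has no nontrivial torsion-free group-definable subgroup;
\item[(d)] $G^0$ is reductive, $G^0/Z(G^0)$ is definably compact, and each representation of $G/G^0$ which occurs in $B=Z(G^0)^0$ occurs in $\Tor(B)$;
\item[(e)] $G\to G/G^{00}$ has a section which is an elementary embedding of groups.
\end{enumerate}
These conditions hold for every definably compact $G$.
\end{theorem}

For example, over a real closed field $R$ the conditions hold for $SO_2(R)\times R$. They fail for $O_2(R)\times R$, where the squares of the central elements form the subgroup $R$.

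\subsection{The semisimple part}

Elementary sections in the semisimple case are constructed in \cite[Section 7.2]{HPP}. To handle disconnected groups we need to control their automorphisms.

\begin{lemma}\label{form}
Let $D$ be connected and semisimple, with $S=D/Z(D)$ definably compact. There is a subgroup $D_1$ containing $Z(D)$ such that:
\begin{enumerate}
\item[(i)] $D_1$ is its own normalizer, and every definable automorphism of $D$ takes $D_1$ to a conjugate;
\item[(ii)] $D_1\prec D$, in the group language expanded by the definable automorphisms which preserve $D_1$;
\item[(iii)] $D=D^{00}\rtimes D_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $S=\prod\bS_i(R_i)$, with $\bS_i=\Aut(\mathfrak s_i)^0$, choosing $R_i=R_j$ whenever these fields are definably isomorphic. By saturation we may fix a copy of $\R$ in each field. Let $\CR$ be the disjoint union of the distinct pure fields, and $\CR_1\prec\CR$ the substructure formed by these copies. Let $S_1=\prod\bS_i(\R)$, and let $D_1$ be its preimage in $D$.

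(i) A definable automorphism of $S$ permutes the simple factors. So it consists of isomorphisms $f:\bS_i(R_i)\to\bS_j(R_j)$, where $R_i=R_j$ by Fact \ref{facts}(7). Such an $f$ is differentiable. Because the groups are adjoint, $f(x)=uxu^{-1}$, where the Lie algebra isomorphism $u$ is the differential of $f$. By transfer, the component of $u$ in the space of Lie algebra isomorphisms contains a real matrix $u_0$, and then $uu_0^{-1}\in\bS_j(R_j)$. So the automorphism takes $S_1$ to a conjugate.

Choose a finite set $X\subseteq\bS_i(\R)$ with trivial centralizer in $\Aut(\mathfrak s_i\otimes\R)$, and hence in $\Aut(\mathfrak s_i\otimes R_i)$. Then $u$ is the only Lie algebra isomorphism with $uxu^{-1}=f(x)$ for all $x\in X$. If the automorphism preserves $S_1$, it follows that $u$ is a real matrix. So such an automorphism is definable in $\CR$ over $\CR_1$. Applied to inner automorphisms, this shows that $S_1$ is its own normalizer.

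(ii) Choose $r$ so that $k_r:S^{2r}\to D$ is onto. Each set $Y_n=k_n^{-1}(1)$ is a union of components of $S(n)$. It is therefore a finite union of products of closed and bounded semialgebraic sets defined without parameters. Through $Y_{2r}$ and $Y_{3r}$, the map $k_r$ interprets $D$ in $\CR$ without parameters.

An automorphism $\alpha$ of $D$, inducing $\bar\alpha$ on $S$, satisfies $\alpha k_r(\bar x)=k_r(\bar\alpha\bar x)$. So the automorphisms in (ii) are interpreted over $\CR_1$, and $k_r(S_1^{2r})$ is an elementary substructure. It contains the finite group $Z(D)$ and maps onto $[S_1,S_1]_r=S_1$. Hence it equals $D_1$.

(iii) The standard part homomorphism $\st:S\to S_1$ maps each $Y_n$ into itself. So $\tau(k_r(\bar x))=k_r(\st\bar x)$ defines a homomorphism $D\to D_1$, which is the identity on $D_1$. Its kernel is the image under $k_r$ of the type-definable set $\st^{-1}(Y_r)$, and has bounded index. Thus $D^{00}\leq\ker\tau$ and $D^{00}\cap D_1=1$. The image of $D^{00}$ in $S$ contains $S^{00}=\ker(\st)$, so $D^{00}D_1=D$.
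\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem \ref{main2}]
Clearly (e)$\Rightarrow$(a)$\Rightarrow$(b). Put $F=G/G^0$.

(b)$\Rightarrow$(c). A compact Lie group $L$ is isomorphic to a real algebraic group. So its group-definable subgroups are semialgebraic, and hence closed. The infinite ones contain an involution, and the finite ones in a definable family have bounded order. Thus for each formula $\varphi(x,\bar y)$ there is $n$ such that every nontrivial subgroup of the form $\varphi(L,\bar b)$ has an element of order between $2$ and $n$. This first-order statement passes to $G$.

(c)$\Rightarrow$(d). By Lemma \ref{W} we have $W(G^0)=1$, so $G^0$ is reductive. Suppose that a simple factor of $G^0/Z(G^0)$ is not definably compact. By transfer from $\R$ it has a connected, solvable, non-abelian definable subgroup, namely the solvable factor of an Iwasawa decomposition. Let $P$ be its preimage in $G^0$, and let $K=(P^*)^0$. Then $K$ is group-definable, connected, solvable and non-abelian. So $W(K)=[K,K]$ contradicts (c).

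If $\chi$ occurs in $B$, then $\theta_\chi B$ is a nontrivial divisible group-definable subgroup. By (c) its torsion subgroup is nontrivial. That subgroup is divisible, and $\theta_\chi$ acts on it as multiplication by $|F|$. So $\chi$ occurs in $\Tor(B)$. The same argument, with Facts \ref{facts}(6) and (7), proves (d) for definably compact $G$.

(d)$\Rightarrow$(e). Write $G^0=DB$ as in Lemma \ref{structure}, and choose $D_1$ by Lemma \ref{form}. We have $G^{00}=D^{00}B^{00}$, since this product is type-definable, has bounded index, and is contained in $G^{00}$.

\smallskip
\noindent{\bf Claim I.} $B=B^{00}\times B_1$ for a divisible $F$-submodule $B_1$ containing $\Tor(B)$.

Let $\bar B$ be the quotient of $B$ by its largest torsion-free definable subgroup. It is definably compact. As $\bar B^{00}$ is divisible, $\bar B\to\bar B/\bar B^{00}$ is onto on $n$-torsion. By Fact \ref{facts}(6) it is then bijective on $n$-torsion. So $\bar B^{00}$ is torsion-free, and hence so is $B^{00}$. Thus $B^{00}$ is uniquely divisible, and Lemma \ref{average}(i) provides the complement.

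\smallskip
\noindent{\bf Claim II.} There is $L\leq N_G(D_1)$ with $LG^0=G$ and $L\cap G^0=D_1B_1$. It is a complement to $G^{00}$.

Let $G_1=N_G(D_1)$. By Lemma \ref{form}(i), $G_1G^0=G$ and $G_1\cap G^0=D_1B$. The finite group $D\cap B$ lies in both $D_1$ and $B_1$. So $G_1/D_1B_1$ is an extension of $F$ by $B/B_1\cong B^{00}$. It splits by Lemma \ref{average}(ii), and we let $L$ be the preimage of a complement.

Clearly $LG^{00}=G$. An element of $L\cap G^{00}$ has the form $d_1b_1=db$, with $d_1\in D_1$, $b_1\in B_1$, $d\in D^{00}$ and $b\in B^{00}$. Then $d^{-1}d_1=bb_1^{-1}\in D\cap B$. So $d\in D_1$ and $b\in B_1$, whence $d=b=1$.

\smallskip
\noindent{\bf Claim III.} $L\prec G$.

Choose representatives $g_t\in L$ for $t\in F$. Equip each of $D$ and $B$ with its group law and with the conjugations by the $g_t$. Then $D_1\prec D$ by Lemma \ref{form}(ii), and $B_1\prec B$ by (d) and Lemma \ref{module}. So $\la D_1,B_1\ra\prec\la D,B\ra$.

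The map $(d,b,t)\mapsto dbg_t$ interprets $G$ in $\la D,B\ra$, with $F$ added as a finite sort. The only parameters needed are the elements of $D\cap B$, for equality, and elements $d_{t,t'}\in D_1$ and $b_{t,t'}\in B_1$ with $g_tg_{t'}=d_{t,t'}b_{t,t'}g_{tt'}$, for multiplication. All of them lie in $\la D_1,B_1\ra$, where the same formulas interpret $L$. This proves the claim.

\smallskip
The inverse of the isomorphism $L\to G/G^{00}$ is the required section.
\end{proof}

\subsection{The Lie quotient as an invariant}

\begin{cor}\label{invariant}
Two groups satisfying the conditions of Theorem \ref{main2}, possibly in different o-minimal structures, are elementarily equivalent if and only if their Lie quotients are isomorphic as abstract groups.
\end{cor}

\begin{proof}
We must show that elementarily equivalent compact Lie groups $L_1$ and $L_2$ are isomorphic. Write $L_i^0=D_iB_i$, where now $D_i=[L_i^0,L_i^0]$ and $B_i=Z(L_i^0)^0$. Using powers and commutators, these three subgroups can be defined by the same formulas for $i=1,2$.

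Embed $L_1$ elementarily in $L_2(R)$, for a saturated real closed field $R$, and compose with the standard part map. We obtain a homomorphism $\sigma:L_1\to L_2$ with torsion-free kernel. It maps $D_1$ into $D_2$ and $B_1$ into $B_2$, and identifies the two component groups, which we call $F$. Counting elements of each order shows that it maps $\Tor(B_1)$ isomorphically onto $\Tor(B_2)$.

An abstract homomorphism from a compact connected semisimple Lie group to a compact Lie group is continuous \cite{vdW}. So $\sigma|D_1$ has closed torsion-free kernel, and is injective. By symmetry $\dim D_1=\dim D_2$, so $\sigma(D_1)=D_2$.

By Lemma \ref{average} we can write $B_i=\Tor(B_i)\times V_i$ as $F$-modules, and $L_1=V_1\rtimes L'$ with $L'\cap L_1^0=D_1\Tor(B_1)$. Since $L'/D_1$ is a torsion group, $\sigma$ is injective on $L'$. Moreover $L_2=V_2\rtimes\sigma(L')$, and both actions factor through $F$. A representation $\chi$ occurs in $V_i$ exactly when the torus $\theta_\chi B_i$ is nontrivial, that is, when $\chi$ occurs in $\Tor(B_i)$. Its multiplicity is then $2^{\aleph_0}$. So $V_1\cong V_2$ as $F$-modules, and $L_1\cong L_2$.
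\end{proof}

\noindent{\bf Example.} One cannot ask for an isomorphism of Lie groups. Let $\zeta$ be a primitive $23$rd root of unity. For a nonzero ideal $I$ of $\Z[\zeta]$ put $L_I=((I\otimes\R)/I)\rtimes\la\zeta\ra$. Since $I$ is locally principal, the module $\Q(\zeta)/I$ does not depend on $I$ up to isomorphism. So all the $L_I$ are abstractly isomorphic. But $\Z[\zeta]$ has non-principal ideals, and $\pi_1(L_I^0)=I$ is a cyclic module over the component group only when $I$ is principal.

\section{Appendix: Abelian groups with a finite group of operators}

Here $F$ is a finite group, and modules are written additively. The first lemma is standard.

\begin{lemma}\label{average}
(i) A divisible submodule $A$ of an $F$-module $B$ has an $F$-invariant complement if $A$ or $B/A$ is uniquely divisible. In particular, a divisible $B$ is the direct sum of $\Tor(B)$ and a $\Q F$-module.

(ii) Every extension of $F$ by a uniquely divisible abelian group splits.
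\end{lemma}

\begin{proof}
(i) The subgroup $A$ is a direct summand. Average a retraction $B\to A$, or a section $B/A\to B$, over $F$. (ii) Multiplication by $|F|$ is both zero and invertible on the second cohomology group.
\end{proof}

\begin{lemma}\label{split}
Let $0\to A\to\tilde B\xrightarrow{\pi}B\to0$ be an exact sequence of $F$-modules, where $B$ is divisible and $A$ has a divisible submodule $A^0$ of finite index $e$. Then there is an $F$-homomorphism $s:B\to\tilde B$ with $\pi s(b)=e|F|\,b$. If no $\chi$ occurs in both $A^0$ and $B$, one can take $s(\pi x)=\theta x$ for some $\theta\in\Z F$.
\end{lemma}

\begin{proof}
Write $\tilde B=A^0\oplus B'$ as groups. The map $B'\to B$ is onto, and its kernel is killed by $e$. So $s_0(\pi x)=ex$, for $x\in B'$, defines a homomorphism. Put $s=\sum_{f\in F}fs_0f^{-1}$.

For the last statement let $\theta=e\sum\theta_\chi$, summed over the $\chi$ which occur in $B$. This element is central in $\Z F$, kills $A$, and acts on $B$ as $e|F|$.
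\end{proof}

\begin{lemma}\label{module}
Let $B$ be a divisible $F$-module with finitely many elements of each finite order. Let $B_1$ be a divisible submodule containing $\Tor(B)$. If every $\chi$ which occurs in $B$ occurs in $B_1$, then $B_1\prec B$ as $F$-modules.
\end{lemma}

\begin{proof}
We may assume $B\neq0$. The hypotheses and the conclusion depend only on the theory of the pair $(B,B_1)$. So we may suppose that all infinite sets definable in the pair have the same uncountable cardinality $\kappa$.

By Lemma \ref{average}(i), $B_1=\Tor(B)\oplus V_1$ and $B=B_1\oplus V_2$, for $\Q F$-modules $V_1$ and $V_2$. If $\chi$ occurs in $B$, then $\theta_\chi B_1$ is infinite, so $\chi$ has multiplicity $\kappa$ in both $V_1$ and $V_1\oplus V_2$. A finite tuple from $B_1$ lies in $\Tor(B)\oplus V_0$, for a finite-dimensional submodule $V_0$ of $V_1$. The complements of $V_0$ in $V_1$ and in $V_1\oplus V_2$ are isomorphic. Hence some isomorphism $B_1\to B$ fixes the tuple, which therefore satisfies the same formulas in both modules.
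\end{proof}

\begin{thebibliography}{99}

\bibitem{BJO} E. Baro, E. Jaligot and M. Otero, \emph{Commutators in groups definable in o-minimal structures}, Proc. Amer. Math. Soc. 140 (2012), 3629--3643.

\bibitem{BP} E. Baro and D. Palac\'in, \emph{Finite central extensions of o-minimal groups}, arXiv:2407.16440.

\bibitem{BOPP} A. Berarducci, M. Otero, Y. Peterzil and A. Pillay, \emph{A descending chain condition for groups definable in o-minimal structures}, Ann. Pure Appl. Logic 134 (2005), 303--313.

\bibitem{BPP} A. Berarducci, Y. Peterzil and A. Pillay, \emph{Group covers, o-minimality, and categoricity}, Confluentes Math. 2 (2010), 473--496.

\bibitem{Co} A. Conversano, \emph{Groups definable in o-minimal structures: various properties and a diagram}, arXiv:2010.12782.

\bibitem{CP1} A. Conversano and A. Pillay, \emph{Connected components of definable groups and o-minimality I}, Adv. Math. 231 (2012), 605--623.

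\bibitem{CP2} A. Conversano and A. Pillay, \emph{On Levi subgroups and the Levi decomposition for groups definable in o-minimal structures}, Fund. Math. 222 (2013), 49--62.

\bibitem{Ed} M. Edmundo, \emph{Solvable groups definable in o-minimal structures}, J. Pure Appl. Algebra 185 (2003), 103--145.

\bibitem{EMPRT} M. Edmundo, M. Mamino, L. Prelli, J. Ramakrishnan and G. Terzo, \emph{On Pillay's conjecture in the general case}, Adv. Math. 310 (2017), 940--992.

\bibitem{EPR} P. Eleftheriou, Y. Peterzil and J. Ramakrishnan, \emph{Interpretable groups are definable}, J. Math. Log. 14 (2014); arXiv:1110.6581.

\bibitem{HL} N.-K. Ho and C.-C. M. Liu, \emph{Connected components of the space of surface group representations}, Int. Math. Res. Not. 2003, no. 44, 2359--2372.

\bibitem{HPP} E. Hrushovski, Y. Peterzil and A. Pillay, \emph{On central extensions and definably compact groups in o-minimal structures}, J. Algebra 327 (2011), 71--106. Results are numbered as in arXiv:0811.0089.

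\bibitem{OPP} M. Otero, Y. Peterzil and A. Pillay, \emph{On groups and rings definable in o-minimal expansions of real closed fields}, Bull. London Math. Soc. 28 (1996), 7--14.

\bibitem{PPS1} Y. Peterzil, A. Pillay and S. Starchenko, \emph{Definably simple groups in o-minimal structures}, Trans. Amer. Math. Soc. 352 (2000), 4397--4419.

\bibitem{PPS2} Y. Peterzil, A. Pillay and S. Starchenko, \emph{Simple algebraic and semialgebraic groups over real closed fields}, Trans. Amer. Math. Soc. 352 (2000), 4421--4450.

\bibitem{PS} Y. Peterzil and S. Starchenko, \emph{Definable homomorphisms of abelian groups in o-minimal structures}, Ann. Pure Appl. Logic 101 (2000), 1--27.

\bibitem{Pi1} A. Pillay, \emph{On groups and fields definable in o-minimal structures}, J. Pure Appl. Algebra 53 (1988), 239--255.

\bibitem{Pi2} A. Pillay, \emph{Type-definability, compact Lie groups, and o-minimality}, J. Math. Log. 4 (2004), 147--162.

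\bibitem{St} A. Strzebonski, \emph{Euler characteristic in semialgebraic and other o-minimal groups}, J. Pure Appl. Algebra 96 (1994), 173--201.

\bibitem{vdW} B. L. van der Waerden, \emph{Stetigkeitss\"atze f\"ur halbeinfache Liesche Gruppen}, Math. Z. 36 (1933), 780--786.

\end{thebibliography}
\end{document}
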